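\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}
\DeclareMathOperator{\opt}{opt}

\title{Short Proofs of the Satisfiability Threshold for Triplet Reconstruction and of Strong Refutation for Phylogenetic CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a phylogenetic Constraint Satisfaction Problem (CSP), we place $n$ variables at the leaves of a tree, and each of $m$ constraints prescribes the shape of a small subtree. Arvanitakis, Chatziafratis, Luo, and Makarychev recently proved two main theorems about random instances of these problems. We give short proofs of both.
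\begin{enumerate}
\item \textsc{Triplet Reconstruction} has a sharp satisfiability threshold at $m/n\approx1.2277$. Our proof consists of a bijection, a Chernoff bound, and one use of the giant component theorem. It treats any fixed number of negative examples per constraint at once.
\item With about $n^{t/2}$ random constraints, one can efficiently certify that no tree does noticeably better than the best $t$-wise independent distribution. Our proof uses no earlier refutation theorem, no trace method, and no Fourier analysis. For odd $t$, it also lowers the extra factor in the number of constraints from $\log^3n$ to $\sqrt{\log n}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Two questions guide the study of a random CSP: \emph{At what density do solutions disappear? At what density can an efficient algorithm prove that no good solution exists?} Most of the literature concerns variables with a fixed finite domain. \citet*{ACLM} took up both questions for CSPs whose solutions are trees, which arise in hierarchical clustering, databases, and computational biology. We refer to their paper as ACLM.

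ACLM has one main theorem for each question, and we reprove both in full. Beyond elementary probability, we use three standard tools, each stated where it is needed: the Erd\H{o}s--R\'enyi giant component theorem, Grothendieck's inequality, and the matrix Bernstein inequality.

\subsection{Triplets, Quartets, and Phylogenetic CSPs}

Trees are finite, rooted, and binary, and every internal node has a left and a right child. A \emph{cluster} is the set of leaves below a node. A solution to an instance on a set $V$ of $n$ variables is a tree with leaf set $V$.

\begin{definition}[Triplets and quartets]
Distinct leaves $a,b,c$ satisfy the triplet $ab|c$ if some cluster contains $a$ and $b$ but not $c$. Distinct leaves $a,b,c,d$ satisfy the quartet $ab|cd$ if the $a$--$b$ path and the $c$--$d$ path share no vertex.
\end{definition}

\begin{definition}[Phylogenetic CSP]
The \emph{pattern} of $k$ distinct leaves $x_1,\dots,x_k$ is the ordered tree that they span, with one-child nodes suppressed and $x_i$ labeled $i$. A \emph{payoff function} $f$ gives each pattern a value in $[0,1]$. We set $f=0$ on tuples with a repeated leaf. An instance $\calI$ is a list of $k$-tuples of distinct variables, and $\opt(\calI)$ is the largest average payoff of these tuples in a solution.
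\end{definition}

Ordering CSPs are the case in which $f$ depends only on the left-to-right order. In general, a pattern is determined by this order together with the triplets among its leaves. Indeed, the smallest cluster containing $x$ and $y$ omits exactly those $z$ for which $xy|z$ holds.

\subsection{Our Results: Satisfiability and Refutation}

\paragraph{Random Instances.} The instance $\calI(n,m)$ consists of $m$ independent, uniformly random tuples of distinct variables. We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$.'' Logarithms are natural.

\paragraph{Satisfiability Phase Transition for Triplets.} Let $w^*\approx-1.7564$ be the solution of $we^w=-1/(2\sqrt e)$ with $w<-1$, and put $\lambda_{crit}=-w^*/(2+1/w^*)\approx1.2277$.

\begin{tcolorbox}
\begin{theorem}[ACLM, Theorem 1.3]\label{thm:sharp}
Let $m/n$ tend to a constant $\gamma$. A random triplet instance $\calI(n,m)$ is w.h.p.\ satisfiable if $\gamma<\lambda_{crit}$, and w.h.p.\ unsatisfiable if $\gamma>\lambda_{crit}$.
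\end{theorem}
\end{tcolorbox}

The only earlier proof we know is that of ACLM, and the idea of comparing the instance with a growing random graph is theirs. They design a gradual version of the \textsc{Build} algorithm of \citet{ASSU} and show that it runs the same Markov chain as a time-reversed Poisson graph process. They then control the largest component along a grid of times covering three regimes, and repeat this analysis for constraints with several negative examples.

We run ordinary \textsc{Build} and replace the variable $c$ in each constraint $ab|c$ by its rank in order of closeness to $\{a,b\}$. This substitution is reversible, so the ranks are uniformly random and there are no transition probabilities to compute. A single binomial tail bound then covers all times.

\paragraph{Strong Refutation.} An algorithm \emph{certifies} a property if it accepts only inputs that have the property. A distribution on $\Omega^k$ is \emph{$t$-wise independent} if, for some distribution $\mu$ on $\Omega$, every $t$ coordinates have law $\mu^{\otimes t}$. Let $\beta_t(f)$ be the supremum of $\E f$ over all trees and all $t$-wise independent distributions on $k$-tuples of their leaves. For an ordinary CSP with payoff $f:\Omega^k\to[0,1]$, the supremum is over $t$-wise independent distributions on $\Omega^k$.

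\begin{tcolorbox}
\begin{theorem}[cf.\ ACLM, Theorems B.2, B.7, and B.9]\label{thm:refute}
Let $2\le t\le k$ and $\epsilon>0$. There are a constant $C=C(k,\epsilon)$ and a deterministic polynomial-time algorithm that certifies $\opt(\calI)\le\beta_t(f)+\epsilon$ for every phylogenetic payoff function $f$ of arity $k$, and accepts $\calI(n,m)$ w.h.p.\ whenever
\begin{equation}\label{eq:m}
m\ge\begin{cases}Cn^{t/2}&\text{for even }t,\\ Cn^{t/2}\sqrt{\log n}&\text{for odd }t.\end{cases}
\end{equation}
The same holds for ordinary CSPs without negations over a fixed finite domain, with $C$ depending also on the domain size.
\end{theorem}
\end{tcolorbox}

A \emph{biased random assignment} sends the variables independently to the leaves of a fixed tree according to some $\mu$, and then separates variables that share a leaf. It earns at least $\E_{\mu^{\otimes k}}f$ in expectation. So the best value $\alpha^*(f)$ of such assignments is at least $\beta_k(f)$, and the case $t=k$ certifies $\opt(\calI)\le\alpha^*(f)+\epsilon$.

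ACLM prove Theorem~\ref{thm:refute} with $\log^3n$ in place of $\sqrt{\log n}$. They import the coarse-solution lemma of \citet{CM} and the trace-method bound of \citet{AOW}. To apply the latter, they subtract a second random instance and later derandomize this step. A Fourier argument then turns approximate $t$-wise independence into exact independence.

We certify the discrepancy of the given instance directly, coarsen a tree by sorting its leaves in two orders, and obtain exact independence by compactness. For finite domains, the densities in \eqref{eq:m} were already reached by \citet{CDX}, using Kikuchi matrices and sum-of-squares. For CSPs with negations and $t=k$, \citet{DT} need no logarithm. \citet{Yu} treats ordering CSPs. The refutation theorems of these three papers do not cover general phylogenetic CSPs.

\paragraph{Organization.} Section~\ref{sec:threshold} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:refute} proves Theorem~\ref{thm:refute}. They can be read independently. Section~\ref{sec:beta} recovers the refutation bounds $1/3$ and $5/9$ for triplets and quartets.

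\section{Satisfiability Threshold for Triplet Reconstruction}\label{sec:threshold}

As in ACLM, we allow a fixed number $r\ge1$ of negative examples. A constraint $ab|\mathbf c$ consists of an unordered pair $\{a,b\}$ and a vector $\mathbf c\in(V\setminus\{a,b\})^r$. It is satisfied if all the triplets $ab|c_i$ are. The instance $\calI_r(n,\lambda)$ is a list of $M$ independent uniform constraints, where $M$ is Poisson with mean $\lambda n/2$. Equivalently, the multiplicities of the constraints are independent Poisson variables with mean $\lambda/((n-1)(n-2)^r)$. Put
\[
\varphi(s)=1-(1-s)^r,\qquad \lambda_r^*=\min_{0<s<1}\frac{-\log(1-s)}{s\,\varphi(s)}.
\]
The minimum exists because the ratio tends to infinity at both ends.

\begin{theorem}[ACLM, Theorem 2.1]\label{thm:r}
W.h.p., $\calI_r(n,\lambda)$ is satisfiable if $0<\lambda<\lambda_r^*$ and unsatisfiable if $\lambda>\lambda_r^*$.
\end{theorem}

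A \emph{code} is a list of entries $(\{a,b\},\tau)$ with $\tau\in\{1,\dots,n-2\}^r$. For $0\le t\le n-2$, let $H_t$ be the graph on $V$ that has an edge $ab$ for each entry with $\min_i\tau_i\le t$. Call the code \emph{bad} if, for some $t\ge1$, the graph $H_t$ has a component with at least $t+2$ vertices. A bijection preserves the uniform distribution, so the theorem follows from two lemmas.

\begin{lemma}\label{lem:bijection}
For every $M$, there is a bijection from instances of length $M$ to codes of length $M$ under which an instance is unsatisfiable exactly when its code is bad.
\end{lemma}

\begin{lemma}\label{lem:code}
Take a uniformly random code whose length is Poisson with mean $\lambda n/2$. W.h.p., it is not bad if $\lambda<\lambda_r^*$, and it is bad if $\lambda>\lambda_r^*$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bijection}]
We first recall \textsc{Build} and why it is correct. For $C\subseteq V$, let $G(C)$ be the graph on $C$ with an edge $ab$ for each constraint $ab|\mathbf c$ such that $C$ contains $a$, $b$, and some $c_i$. Starting from $V$, recursively split each set $C$ into the components of $G(C)$. Call all sets that arise \emph{blocks}. A block $C$ is \emph{stuck} if $|C|\ge2$ and $G(C)$ is connected. Stuck blocks are left unsplit.

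The instance is unsatisfiable exactly when some block is stuck. Indeed, let $C$ be stuck. In any tree, the least common ancestor of $C$ divides $C$ in two. Some edge of $G(C)$ crosses this division, and its constraint is violated. If no block is stuck, then for each constraint $ab|\mathbf c$ the smallest block containing $a$ and $b$ splits them apart, so it contains no $c_i$. Any binary refinement of the hierarchy of blocks then satisfies all constraints.

We now encode the instance. The blocks containing a pair $\{a,b\}$ form a chain. Number the vertices of $V\setminus\{a,b\}$ by $1,\dots,n-2$, starting with those in the smallest block of the chain and working outwards, with ties broken by a fixed order on $V$. In each constraint $ab|\mathbf c$, replace every $c_i$ by its number $\tau_i$. For a block $C\supseteq\{a,b\}$, we have $c_i\in C$ if and only if $\tau_i\le|C|-2$. Hence $G(C)$ is an induced subgraph of one of the graphs of the code:
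\begin{equation}\label{eq:key}
G(C)=H_{|C|-2}[C]\qquad\text{for every block $C$ with }|C|\ge2.
\end{equation}
By \eqref{eq:key}, we can run \textsc{Build} from the code alone. This recovers the blocks, then the numberings, and then the instance. So the encoding is injective. There are as many codes as instances, so it is a bijection.

If $C$ is stuck, then $C$ is connected in $H_{|C|-2}$, and $|C|\ge3$ because $H_0$ has no edges. Thus the code is bad. Conversely, let $K$ be a component of $H_t$ with $|K|\ge t+2$, and let $C$ be the smallest block containing $K$. Since $t\le|C|-2$, the set $K$ is connected in $G(C)$ by \eqref{eq:key}. The component of $G(C)$ containing $K$ is a block, so it equals $C$ by minimality. Thus $C$ is stuck.
\end{proof}

For the second lemma we need the following classical result.

\begin{theorem}[\citealp{ER}]\label{thm:giant}
For fixed $c>1$, w.h.p.\ $\mathbb G(n,c/n)$ has a component with $(\rho+o(1))n$ vertices, where $\rho$ is the positive root of $1-e^{-c\rho}=\rho$.
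\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Since the length is Poisson, $H_t$ is distributed as $\mathbb G(n,p_t)$, where
\[
p_t=1-\exp\Big(-\frac{\lambda}{n-1}\,\varphi\Big(\frac t{n-2}\Big)\Big).
\]
For $0<s\le1$, let $g(s)=(1-e^{-\lambda s\varphi(s)})/s$.

Suppose that $\lambda>\lambda_r^*$, so that $g(s)>1$ for some $s\in(0,1)$. Choose $c<\lambda\varphi(s)$ with $1-e^{-cs}>s$. Then $c>1$, and by concavity the root $\rho$ in Theorem~\ref{thm:giant} exceeds $s$. For $t=\lceil s(n-2)\rceil$ and large $n$, we have $p_t\ge c/n$. So w.h.p.\ $H_t$ has a component with more than $t+2$ vertices.

Suppose that $\lambda<\lambda_r^*$, so that $g<1$ on $(0,1]$. Since $g$ is continuous and $g(s)\le\lambda rs$, we have $\sup g<1$. Fix a vertex $v$ and a time $t\ge1$. Put $j=t+1$ and $s=j/(n-1)$, and note that $s\ge t/(n-2)$.

Following \citet{Karp}, explore the component of $v$ in $H_t$ by processing one discovered vertex per step. Give each vertex other than $v$ its own sequence of independent coins of bias $p_t$. If it is still undiscovered at step $i$, its $i$th coin decides whether it is adjacent to the vertex being processed. A component with more than $j$ vertices requires at least $j$ discoveries in the first $j$ steps. So it requires $X\ge j$, where $X$ counts the vertices with a success among their first $j$ coins. The variable $X$ is binomial, and
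\[
\E X=(n-1)\big(1-(1-p_t)^j\big)\le j\,g(s).
\]
The Chernoff bound gives $\Pr(X\ge j)\le\big(g(s)e^{1-g(s)}\big)^j$. The base is at most a constant $\theta<1$, and also at most $e\lambda rs$. Summing over $v$ and $t$, the code is bad with probability at most
\[
n\sum_{j=2}^{n-1}\min\Big\{\theta,\frac{e\lambda rj}{n-1}\Big\}^j
\le O\Big(\frac{\log^6n}{n}\Big)+n^2\theta^{\log^2n}=o(1),
\]
where we split the sum at $j=\log^2n$.
\end{proof}

\subsection{Reduction to the $\calI(n,m)$ Model}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\lambda$ strictly between $2\gamma$ and $\lambda_1^*$. Realize $\calI(n,m)$ and $\calI_1(n,\lambda)$ as prefixes of one sequence of independent constraints. W.h.p., $\calI(n,m)$ is the shorter prefix if $2\gamma<\lambda_1^*$ and the longer one if $2\gamma>\lambda_1^*$. By Theorem~\ref{thm:r}, the threshold is $\lambda_1^*/2$. The same argument gives $\lambda_r^*/2$ for every $r$.

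A minimizer of $-\log(1-s)/s^2$ satisfies $-2\log(1-s)=s/(1-s)$. With $s=1+1/(2w)$, this becomes $we^w=-1/(2\sqrt e)$. The two real roots are $w^*$ and $-1/2$, and the latter gives the excluded value $s=0$. Hence $\lambda_1^*/2=1/(4s(1-s))=-w^*/(2+1/w^*)$.
\end{proof}

\section{Strong Refutation}\label{sec:refute}

Our algorithm never looks at $f$. It certifies that the constraint hypergraph has low discrepancy, an approach to strong refutation that goes back to \citet{CGL}.

\begin{definition}
A list of tuples in $V^t$ is \emph{$\delta$-uniform} if a uniformly random member $X$ of the list satisfies
\[
\Big|\Pr(X\in S_1\times\dots\times S_t)-\prod_{i=1}^t\frac{|S_i|}{n}\Big|\le\delta
\qquad\text{for all }S_1,\dots,S_t\subseteq V.
\]
An instance is \emph{$(t,\delta)$-uniform} if its projection to every set of $t$ positions is $\delta$-uniform.
\end{definition}

\begin{lemma}\label{lem:value}
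For $2\le t\le k$ and $\epsilon>0$, there are $\delta>0$ and $n_0$ such that every $(t,\delta)$-uniform instance with $n\ge n_0$ satisfies $\opt(\calI)\le\beta_t(f)+\epsilon$ for every phylogenetic payoff function $f$ of arity $k$. The same holds for ordinary CSPs, with $\delta$ depending also on the domain size.
\end{lemma}

\begin{lemma}\label{lem:certify}
For $t\ge2$ and $0<\delta\le1$, a deterministic polynomial-time algorithm certifies $\delta$-uniformity. For some $C=C(t,\delta)$, it w.h.p.\ accepts a list of $m$ independent uniform $t$-tuples of distinct variables whenever \eqref{eq:m} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:refute}]
Take $\delta\le1$ and $n_0$ from Lemma~\ref{lem:value}. Accept if $n\ge n_0$ and the algorithm of Lemma~\ref{lem:certify} accepts all $\binom kt$ projections of the instance.
\end{proof}

\subsection{From Uniformity to the Value of a Tree}

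In this subsection, $X=(X_1,\dots,X_k)$ is a uniformly random constraint of a fixed instance. For a map $\xi$ on $V$, we write $\xi(X)=(\xi(X_1),\dots,\xi(X_k))$.

\begin{claim}\label{cl:compact}
For all $k,t,Q$ and $\eta>0$, there is $\delta>0$ with the following property. If the instance is $(t,\delta)$-uniform and $\xi:V\to\Omega$ with $|\Omega|\le Q$, then the law of $\xi(X)$ is within total variation distance $\eta$ of a $t$-wise independent distribution on $\Omega^k$.
\end{claim}

\begin{proof}
It suffices to treat each size of $\Omega$ separately. Consider the pairs $(\mu,\nu)$ of distributions on $\Omega$ and $\Omega^k$ for which $\nu$ has distance at least $\eta$ from every $t$-wise independent distribution. They form a compact set. On this set, the largest entrywise difference between $\mu^{\otimes t}$ and a $t$-coordinate marginal of $\nu$ is continuous and never zero. So it always exceeds some $\delta>0$. If the instance is $(t,\delta)$-uniform, $\nu$ is the law of $\xi(X)$, and $\mu(a)=|\xi^{-1}(a)|/n$, then this difference is at most $\delta$. Hence that pair lies outside the set.
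\end{proof}

For an ordinary CSP, Lemma~\ref{lem:value} follows by taking $\eta=\epsilon$ and letting $\xi$ be an optimal assignment. For a tree, we need a map $\xi$ with a bounded range that preserves most patterns. It plays the role of the coarse solutions of \citet{CM}. We build it by cutting orders into intervals, as \citet{GHMRC} do for ordering CSPs.

\begin{proof}[Proof of Lemma~\ref{lem:value} for trees]
Let $q=\lceil14k^2/\epsilon\rceil$, and let $T$ be a solution with $n\ge q$ leaves. At each internal node, call the child with fewer leaves \emph{light}, breaking ties arbitrarily. We use two orders on the leaves. One is the left-to-right order of $T$. The other, the \emph{heavy order}, is the left-to-right order after every light child is moved to the right of its sibling. Cut each order into $q$ consecutive \emph{buckets} with sizes between $n/(2q)$ and $2n/q$. Two leaves are \emph{near} if they lie in the same or adjacent buckets in at least one of the orders.

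\emph{Mark} the cluster of every light child that has at least $n/(2q)$ leaves. The nodes with at least $n/(2q)$ leaves form a subtree. Its lowest nodes have disjoint clusters, so there are at most $2q$ of them, and the subtree has fewer than $2q$ branching nodes. Every marked cluster is the light child of such a branching node. So fewer than $2q$ clusters are marked.

The \emph{type} of a leaf consists of its two buckets and the set of marked clusters containing it. That set is empty or is determined by its smallest member, so there are at most $Q=2q^3$ types. Choose one leaf of each type that occurs, and let $\xi$ send every leaf to the chosen leaf of its type.

We claim that the pattern of a tuple with no two near leaves is determined by the types of its leaves. The buckets determine both orders on the tuple, so it remains to determine the triplets. Let $x,y,z$ be three of the leaves, listed in the heavy order. Clusters are intervals of this order, so the triplet is either $xy|z$ or $yz|x$. In the second case, $y$ and $z$ lie below the light child of the least common ancestor of $x,y,z$, and $x$ does not. The cluster of this child contains a whole bucket between $y$ and $z$, so it is marked. Therefore $yz|x$ holds if and only if some marked cluster contains $y$ and $z$ but not $x$. This proves the claim. Nearness also depends only on types, so $f(X)=f(\xi(X))$ unless two entries of $X$ are near.

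Fix two positions $i\ne j$, one of the orders, and a bucket $S$ of that order. Since $t\ge2$, the probability that $X_i\in S$ while $X_j$ lies in $S$ or an adjacent bucket is at most $(|S|/n)(6/q)+\delta$. Sum over the buckets, both orders, and the $\binom k2$ pairs of positions. For $\delta\le1/q^2$, two entries of $X$ are near with probability at most $k^2(6/q+q\delta)\le\epsilon/2$.

Finally, take $\delta$ small enough for Claim~\ref{cl:compact} with this $Q$ and $\eta=\epsilon/2$. The range of $\xi$ is a set of leaves of $T$, so the value of $T$ is
\[
\E f(X)\le\E f(\xi(X))+\epsilon/2\le\beta_t(f)+\epsilon.\qedhere
\]
\end{proof}

\begin{remark}
Compactness gives no formula for $\delta$, and the theorem needs none. A variant of the argument of \citet{AGM} supplies one. Let $|\Omega|=Q$, $\gamma=\eta/(k+1)\le1$, and $\delta=\gamma^kQ^{-2k}$. Subtract from $\nu$ the part of $\nu-\mu^{\otimes k}$ of Fourier degree at most $t$. This makes all $t$-coordinate marginals equal to $\mu^{\otimes t}$ and changes each entry by at most $Q^t\delta\le(\gamma/Q)^k$. Then resample each coordinate uniformly with probability $\gamma$. The result is nonnegative, $t$-wise independent, and within distance $(k+1)\gamma$ of $\nu$.
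\end{remark}

\subsection{Certifying Uniformity}

For a $D\times D$ matrix $A$, let $\|A\|$ be its spectral norm, let $|A|_1$ be the sum of the absolute values of its entries, and let
\[
\cut A=\max_{x,y\in[-1,1]^D}x^\top Ay\le\min\{|A|_1,\;D\|A\|\}.
\]
The maximum is attained at sign vectors. We write $U$ for the matrix, of the size at hand, whose entries are equal and sum to $1$. We use two general facts.

\begin{theorem}[Grothendieck's inequality, algorithmic form; \citealp{AN}]\label{thm:groth}
Given a rational matrix $A$, one can compute a number between $\cut A$ and $2\cut A$ in deterministic polynomial time.
\end{theorem}

\begin{theorem}[Matrix Bernstein; \citealp{Tropp}, Theorem 1.6]\label{thm:bern}
Let $Z_g$ be independent, mean-zero, $D\times D$ random matrices with $\|Z_g\|\le L$. Suppose that $\sum_g\E Z_gZ_g^\top$ and $\sum_g\E Z_g^\top Z_g$ have spectral norm at most $\sigma^2$. Then for $u>0$,
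\[
\Pr\Big(\Big\|\sum_gZ_g\Big\|\ge u\Big)\le2D\exp\Big(-\frac{u^2/2}{\sigma^2+Lu/3}\Big).
\]
\end{theorem}

We say that $A$ \emph{passes at level $\eta$} if the number from Theorem~\ref{thm:groth} is at most $\eta$. Passing implies $\cut A\le\eta$, and it is guaranteed when $\cut A\le\eta/2$.

The even case below is the argument of \citet{GV}, which ACLM also use. In the odd case, the Cauchy--Schwarz step is standard \citep{CGL,AOW}. \citet{AGK} analyze it with matrix Bernstein for XOR constraints, and groups of equal size appear in \citet{HKM}. Here the groups are so small that each is almost a matching, which makes the hypotheses of Theorem~\ref{thm:bern} immediate without any random signs.

\begin{proof}[Proof of Lemma~\ref{lem:certify} for even $t$]
Let $N=n^{t/2}$. Split each tuple into halves $(a,b)$, and let $A$ be the $N\times N$ matrix of the relative frequencies of these pairs. The error on a box $S_1\times\dots\times S_t$ is $x^\top(A-U)y$ for two $0/1$ vectors $x,y$. So we may accept if $A-U$ passes at level $\delta$.

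For a random list, $|\E A-U|_1=O(1/n)$, because all but an $O(1/n)$ fraction of the tuples in $V^t$ have distinct entries. For fixed sign vectors, $x^\top Ay$ is an average of $m$ independent $\pm1$ variables. Hoeffding's inequality and a union bound give
\[
\Pr\big(\cut{A-\E A}>\delta/4\big)\le4^Ne^{-\delta^2m/32},
\]
which is $o(1)$ for $m\ge64N/\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:certify} for odd $t$]
Let $t=2\ell+1$, $N=n^\ell$, $\eta=\delta/3$, and $d=\lceil N\sqrt{(\log n)/n}\,\rceil$. Then $d\to\infty$ and $d/N\to0$. Write the $i$th tuple as $(a_i,b_i,c_i)\in V^\ell\times V^\ell\times V$. In order of appearance, pack tuples with the same last entry into groups of exactly $d$. Fewer than $nd$ tuples are left over. Let $K$ be the number of groups, and define the $N^2\times N^2$ matrix
\[
B=\frac1{Kd^2}\sum_{\text{groups }g}\ \sum_{i,j\in g}e_{(a_i,a_j)}\,e_{(b_i,b_j)}^\top,
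\]
where the $e$'s are standard basis vectors. The algorithm accepts if
\begin{enumerate}
\item[(i)] $nd\le\eta m$;
\item[(ii)] the even case certifies that the last $t-1$ coordinates are $\eta$-uniform; and
\item[(iii)] $B-U$ passes at level $\eta^2$.
\end{enumerate}

\emph{Acceptance implies $\delta$-uniformity.} Write the indicator of a box as $x(a)y(b)z(c)$. Let $\bar x,\bar y,\bar z$ be the means of the three factors over their domains, and put $x'=x-\bar x$. Since $z(c_i)$ is constant on each group, (i) and Cauchy--Schwarz give
\[
\Big|\frac1m\sum_ix'(a_i)y(b_i)z(c_i)\Big|
\le\eta+\frac1K\sum_g\Big|\frac1d\sum_{i\in g}x'(a_i)y(b_i)\Big|
\le\eta+\sqrt{(x'\otimes x')^\top B\,(y\otimes y)}.
\]
The entries of $x'\otimes x'$ lie in $[-1,1]$ and sum to zero. We may therefore replace $B$ by $B-U$, and (iii) bounds the right side by $2\eta$. By (ii), the average of $\bar x\,y(b_i)z(c_i)$ is within $\eta$ of $\bar x\bar y\bar z$. Adding the two estimates, the error on the box is at most $3\eta=\delta$.

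\emph{A random list is accepted w.h.p.} Condition (i) holds for $C\ge2/\eta$, and (ii) holds w.h.p.\ by the even case. For (iii), condition on all the $c_i$, which fixes the groups. The pairs $(a_i,b_i)$ remain independent, and each is uniform on a $1-O(1/n)$ fraction of $V^\ell\times V^\ell$. In particular, $a_i$ and $b_i$ each take any given value with probability at most $2/N$. Also, every term of $B$ with $i\ne j$ has a nearly uniform position, so $|\E B-U|_1=O(1/n+1/d)=o(1)$.

Call a tuple \emph{clean} if no other tuple of its group has the same $a$ or the same $b$. A tuple fails to be clean with probability at most $4d/N$. Let
\[
R_g=\sum_{\substack{i\ne j\in g\\ \text{both clean}}}e_{(a_i,a_j)}\,e_{(b_i,b_j)}^\top,
\qquad B'=\frac1{Kd^2}\sum_gR_g.
\]
Then $\E|B-B'|_1\le1/d+8d/N=o(1)$. Hence $|\E B'-U|_1=o(1)$, and by Markov's inequality $|B-B'|_1=o(1)$ w.h.p. So (iii) follows once we show that $N^2\|B'-\E B'\|\le\eta^2/4$ w.h.p.

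The $R_g$ are independent $0/1$ matrices with at most one $1$ in each row and column. Thus $\|R_g\|\le1$, and $R_gR_g^\top$ and $R_g^\top R_g$ are diagonal, with entries of expectation at most $d^2(2/N)^2$. Centering $R_g$ can only decrease these two second moments in the positive semidefinite order. Put $\kappa=Kd^2/N^2$, and apply Theorem~\ref{thm:bern} to $Z_g=R_g-\E R_g$ with $L=2$, $\sigma^2=4\kappa$, and $u=\eta^2\kappa/4$. We get
\[
\Pr\big(N^2\|B'-\E B'\|\ge\eta^2/4\big)\le2N^2e^{-\eta^4\kappa/160}.
\]
By (i), $Kd\ge m/2$, so \eqref{eq:m} gives $\kappa\ge md/(2N^2)\ge(C/2)\log n$. Since $N^2=n^{t-1}$, the probability is $o(1)$ for $C\ge320t/\eta^4$.
\end{proof}

\section{Bounds for $t$-wise Independent Triplets and Quartets}\label{sec:beta}

Theorem~\ref{thm:refute} and the next lemma give the refutation results for triplets and quartets in Theorems 1.5 and 1.6 of ACLM. The lemma is theirs. For completeness, we include a condensed form of their argument that allows any marginal $\mu$.

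\begin{lemma}
The triplet predicate has $\beta_3\le1/3$ and $\beta_2\le5/9$. The quartet predicate has $\beta_4\le1/3$ and $\beta_3\le5/9$.
\end{lemma}

\begin{proof}
For independent leaves with a common law, the three possible triplets are mutually exclusive and equally likely, and so are the three possible quartets. This gives both bounds of $1/3$.

Let $a,b,c$ be pairwise independent with marginal $\mu$. Take a minimal cluster $A$ with $p=\mu(A)\ge1/3$. Let $B_1,B_2,\dots$ be the clusters hanging off the path from $A$ to the root, from bottom to top, and let $p_i=\mu(B_i)$. Suppose that $ab|c$ holds and that $a,b$ are not both in $A$. Then either $a$ and $b$ lie in the same $B_i$, or one of them lies in some $B_i$ and $c$ lies in some $B_j$ with $j>i$. This has probability at most
\[
\sum_ip_i^2+2\sum_{i<j}p_ip_j=(1-p)^2.
\]
If $A$ is a single leaf, it cannot contain two distinct leaves $a,b$, so $\Pr(ab|c)\le4/9$. Otherwise $p<2/3$ by minimality, and $\Pr(ab|c)\le p^2+(1-p)^2\le5/9$.

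Now let $a,b,c,d$ be $3$-wise independent and condition on $a$. Then $b,c,d$ are pairwise independent. Suppress the root and place a new root on the edge at the leaf $a$. The path from $a$ to $b$ now contains every ancestor of $b$. So $ab|cd$ implies the triplet $cd|b$ in the new tree, which has probability at most $5/9$.
\end{proof}

\end{document}
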